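\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MinMM}{\textsf{MinMM}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Cone}{Cone}

\title{Optimal Morse Matchings after Polynomially Many Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Morse matching replaces a simplicial complex by a smaller cell complex of the same homotopy type. Good matchings are hard to find: Bauer and Rathod showed that the least number of critical simplices in a complex with $n$ simplices cannot be approximated within $O(n^{1-\epsilon})$ unless $P=\mathit{NP}$. Their theorem concerns a fixed triangulation, whereas most applications depend only on the homotopy type.

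In this paper, we show that for simply connected complexes the hardness disappears once simplices may be added. We give an algorithm that enlarges any simply connected complex, without changing its homotopy type, and finds a Morse matching on the result that attains the lower bound from integer homology in every degree. The running time is polynomial in $n$, with an exponent independent of the dimension. If the input comes with a matching that has no critical edges, the enlargement consists of elementary expansions. We obtain polynomial-time versions of the minimal cell structure theorem and of Whitehead's theorem on simple homotopy equivalence. With only $n^{1-\epsilon}$ added simplices, the problem remains inapproximable on the same class of inputs.
\end{abstract}

\section{Introduction}

In Forman's discrete Morse theory~\cite{Fo98}, a \emph{gradient}, or \emph{Morse matching}, on a simplicial complex is an acyclic matching in its Hasse diagram. The unmatched simplices are called \emph{critical}, and the complex is homotopy equivalent to a CW complex with one cell for each of them. The Min-Morse Matching problem (\MinMM) asks for a gradient with as few critical simplices as possible.

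\subsection{Motivation}

\MinMM{} is NP-hard~\cite{JP06}, and Bauer and Rathod~\cite{BR19} proved that it is NP-hard to approximate within $O(n^{1-\epsilon})$ on complexes with $n$ simplices. Moreover, even an optimal gradient can be poor: a wedge of many dunce hats is contractible, but every gradient on it has critical simplices in each summand.

Both difficulties concern one particular triangulation. If the purpose of the gradient is to give a small model of the homotopy type, we may change the triangulation first. This leads to the question whether a gradient that is optimal \emph{for the homotopy type} can be found efficiently. In general it cannot, since contractibility is undecidable (see the appendix of~\cite{Tan16}). That obstruction comes from the fundamental group. We show that when the fundamental group is trivial, no obstruction remains.

\subsection{Morse matching with expansions}

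Let $\beta_k$ be the rank of $H_k(K;\Z)$, and let $t_k$ be the least number of generators of its torsion subgroup. The number $m_k$ of critical $k$-simplices of any gradient, on any complex homotopy equivalent to $K$, satisfies the Morse--Pitcher inequality~\cite{Fo98,Pi58}
\begin{equation}\label{eq:pitcher}
m_k\geq \beta_k+t_k+t_{k-1}.
\end{equation}
We call a gradient \emph{sharp} if equality holds for all $k$. A sharp gradient is an optimal solution of \MinMM{} simultaneously in all degrees, and on a contractible complex it is a collapse to a point.

An \emph{expansion} of $K$ is a complex that collapses to $K$. We seek an expansion of $K$ with a sharp gradient, or at least a complex with a sharp gradient that contains $K$ as a deformation retract.

\subsection{Related work}

Tancer~\cite{Tan16} proved that collapsibility of $3$-complexes is NP-complete, and the bound of~\cite{BR19} amplifies this result. Further inapproximability results, for $2$-complexes, appear in~\cite{BR21}. Bauer, Rathod and Spreer~\cite{BRS19} showed that minimizing the number of expansions needed to deform a $2$-complex to a graph is W[P]-complete. Benedetti, Lai, Lofano and Lutz~\cite{BLLL} proposed a randomized heuristic that alternates collapses with expansions. Iterated algebraic matchings, studied for instance in~\cite{FMS26}, minimize a chain complex over a field, but do not retain the homotopy type.

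The existence statements behind our results are classical. A simply connected finite complex is homotopy equivalent to a CW complex attaining~\eqref{eq:pitcher}; see \cite[Proposition~4C.1]{Hat}, and Smale~\cite{Sm62} for manifolds. By Whitehead~\cite{Wh50}, homotopy equivalences between simply connected finite complexes are realized by collapses and expansions. The proofs represent homology classes by maps of spheres and disks. Filakovsk\'y, Franek, Wagner and Zhechev~\cite{FFWZ} compute simplicial representatives of homotopy classes in exponential time for fixed dimension, and show that exponential size can be necessary. The group $\pi_k$ of a simply connected complex is computable in polynomial time for fixed $k$~\cite{CKMVW}, but computing it is W[1]-hard in the parameter $k$~\cite{Ma13}.

Our proof borrows three known ideas: the homology decomposition of Eckmann and Hilton (see \cite[Section~4.H]{Hat}), the plus construction of Kervaire and Quillen (see \cite[Proposition~4.40]{Hat}), and the encoding of large degrees by repeated doubling and mapping cylinders, as in~\cite{CKMVW2}.

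\subsection{Our contributions}

Call a complex \emph{certified} if it is given with a gradient that has one critical vertex and no critical edges. In Section~\ref{sec:hard}, we observe that \MinMM{} remains inapproximable on certified contractible complexes, even if $n^{1-\epsilon}$ simplices may be added. In Sections~\ref{sec:two} and~\ref{sec:main}, we prove that polynomially many added simplices suffice to reach the exact optimum. Specifically, the following can be computed in time polynomial in the number of simplices, with no restriction on the dimension:
\begin{itemize}
\item for every certified complex, an expansion with a sharp gradient (Theorem~\ref{thm:main});
\item for every simply connected complex $K$, given without any certificate, a complex with a sharp gradient that contains $K$ as a deformation retract (Theorem~\ref{thm:plus});
\item for every homology equivalence between certified complexes, a complex that collapses to both (Corollary~\ref{cor:whitehead}).
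\end{itemize}
After two suspensions, the result applies to arbitrary complexes and filtrations (Corollary~\ref{cor:filt}).

The main difficulty is that a $d$-complex may have only $2^{O(d)}$ simplices. We therefore cannot afford a barycentric subdivision, or an induction over skeleta that loses a polynomial factor at each step. Instead, we split the problem into independent problems, one for each degree. We desuspend each of these to degree two, at the cost of a constant factor per dimension, and there we simulate integer elimination by moves of constant size.

\section{Background and Preliminaries}

\subsection{Simplicial complexes and gradients}

All complexes are finite abstract simplicial complexes, given by the list of their simplices. We write $\#X$ for the number of simplices and $X^{(k)}$ for the $k$-skeleton. Note that $2^{\dim X}\leq\#X$. We write $\sigma-v$ for $\sigma\setminus\{v\}$, $u*\sigma$ for $\sigma\cup\{u\}$, and $u*P$ for the cone over a complex $P$. A vertex is \emph{new} if it has not been used earlier in the construction. Homology has integer coefficients.

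For a subcomplex $A\subseteq X$, a \emph{gradient on $X\setminus A$} is an acyclic matching in the Hasse diagram of $X\setminus A$. Each pair consists of a \emph{lower} and an \emph{upper} simplex. Inequality~\eqref{eq:pitcher} and the notion of sharpness apply with $H_*(X,A)$ in place of $H_*(K)$. The complex $X$ \emph{collapses} to $A$, written $X\searrow A$, if and only if $X\setminus A$ has a gradient without critical simplices~\cite{Fo98}. Whenever we construct a collapse, we also construct such a gradient. If $X\searrow A$ and $Z\cap X\subseteq A$, then $X\cup Z\searrow A\cup Z$.

We verify acyclicity by two standard facts. A matching that \emph{toggles} one vertex $v$, pairing simplices $\sigma$ with $v*\sigma$, is acyclic. A union of acyclic matchings on the fibers of an order-preserving map is acyclic \cite[Theorem~11.10]{Ko08}.

\begin{lem}\label{lem:cone}
Let $P\subseteq X$ be a subcomplex and $u$ a new vertex.
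\begin{enumerate}[(i)]
\item A gradient on $P$ with a critical vertex $p$ induces a gradient on $(u*P)\setminus P$ whose critical simplices are the $u*\sigma$ with $\sigma\neq p$ critical. In particular, $X\cup u*P\searrow X$ if $P$ is collapsible.
\item If $P\searrow P_0$, then $X\cup u*P\searrow X\cup u*P_0$.
\item If $I\subseteq P$ and $X\setminus I$ is a subcomplex, then $X\cup u*P\searrow (X\setminus I)\cup u*(P\setminus I)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) and (ii), join all pairs with $u$, and in (i) add the pair $(\{u\},\{u,p\})$. For (iii), toggle $u$ on $I$.
\end{proof}

The \emph{flow} of a collapse $X\searrow A$ is the unique chain map $\Phi\colon C_*(X)\to C_*(A)$ that is the identity on $C_*(A)$ and vanishes on upper simplices. Existence and uniqueness follow by induction, since for an elementary collapse $(\sigma,\tau)$ the condition $\Phi(\partial\tau)=0$ determines $\Phi(\sigma)$. Flows of successive collapses compose.

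\begin{defn}[Certificate]
A \emph{certificate} for $X$ is a gradient on $X$ with one critical vertex and no critical edges. Its \emph{core} is the collapsible subcomplex consisting of $X^{(1)}$ and the triangles paired with edges.
\end{defn}

A certified complex is simply connected. A certificate extends to every expansion, and to every larger complex with the same $1$-skeleton. For example, complexes with a complete $2$-skeleton are certified. So is the join of a connected complex $K$ with points $u_1,\dots,u_m$: start from $u_1*K$ and add, for each other $u_i$, the cone over a spanning tree of $K$.

\begin{defn}[Deformation]
A \emph{deformation} $X\leadsto X'$ is a complex $Y$ with $Y\searrow X$ and $Y\searrow X'$ such that every simplex of $Y\setminus X$ contains a new vertex. Its \emph{cost} is the number of these simplices, and its \emph{dimension} is their largest dimension. We write $(X,A)\leadsto(X',A')$ if moreover $A'\subseteq X'$ and $A'\searrow A$. A \emph{solution} of $(X,A)$ is such a deformation together with a sharp gradient on $X'\setminus A'$.
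\end{defn}

If $Y$ and $Y'$ witness $X\leadsto X'$ and $X'\leadsto X''$, then $Y\cap Y'=X'$, so $Y\cup Y'$ witnesses $X\leadsto X''$. Thus deformations compose and their costs add. A solution of $(X,A)$ yields a sharp gradient on $Y\setminus A$, by adding the gradients of $Y\searrow X'$ and $A'\searrow A$.

\subsection{Mapping cylinders}

Let $f\colon P\to X$ be a simplicial map, where the vertices of $P$ are new and linearly ordered. For vertex sets, write $\alpha\leq\beta$ if $v\le w$ for all $v\in\alpha$ and $w\in\beta$. With a new vertex $u$, define
\[
\Cyl(f)=X\cup\{\alpha\cup f(\beta)\mid \alpha\neq\emptyset,\ \alpha\leq\beta,\ \alpha\cup\beta\in P\},\qquad \Cone(f)=\Cyl(f)\cup u*P .
\]
Here $\beta$ may be empty, so $P\subseteq\Cyl(f)$. The cylinder adds at most $2(\dim P+1)\#P$ simplices to $X$, and $f$ extends to a simplicial retraction $r\colon\Cyl(f)\to X$.

\begin{lem}\label{lem:cyl}\leavevmode
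\begin{enumerate}[(i)]
\item $\Cyl(f)\searrow X$, with flow $r_*$. More generally, $\Cyl(f)\searrow\Cyl(f|_{P_0})$ for every subcomplex $P_0$ such that $\alpha\in P_0$, $\alpha\leq\beta$ and $\alpha\cup\beta\in P$ imply $\alpha\cup\beta\in P_0$.
\item Suppose that $f\colon(P,E)\to(X,A)$ maps $P\setminus E$ bijectively onto $X\setminus A$, preserving dimensions. Then $\Cyl(f)\searrow\Cyl(f|_E\colon E\to A)\cup P$.
\item Suppose that $P$ is a $2$-sphere, $x$ is a maximal triangle of $X$, and exactly one triangle of $P$ is mapped onto $x$. Then $\Cone(f)\searrow X\setminus\{x\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Group the simplices by $\alpha$ and toggle $f(\max\alpha)$ in each group. Every upper simplex contains both $\max\alpha$ and its image, so $r_*$ vanishes on it. For the second statement, use only the groups with $\alpha\notin P_0$.

(ii) We have $r^{-1}(A)=\Cyl(f|_E)$. For $\gamma=\{v_0<\dots<v_j\}\in P\setminus E$, the Hasse diagram of the simplices that $r$ maps onto $f(\gamma)$ is the path
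\[
f(\gamma)\subset\{v_0\}\cup f(\gamma)\supset\{v_0\}\cup f(\gamma-v_0)\subset\{v_0,v_1\}\cup f(\gamma-v_0)\supset\dots\supset\gamma .
\]
Match along this path, leaving only $\gamma$ unmatched.

(iii) Let $t$ be the triangle mapped onto $x$, and let $E=P\setminus\{t\}$. By (ii), $\Cone(f)$ collapses to $\Cyl(f|_E\colon E\to X\setminus\{x\})\cup u*P$. Remove the pair $(t,u*t)$. Since the disk $E$ is collapsible, Lemma~\ref{lem:cone}(i) and part (i) finish the proof.
\end{proof}

\subsection{Integer linear algebra}

\begin{thm}[Kannan and Bachem~\cite{KB79}; see also {\cite[Chapter~5]{Sch}}]\label{thm:kb}
Hermite and Smith normal forms of integer matrices, with their unimodular transformation matrices, can be computed in polynomial time. A nonsingular matrix is brought to Hermite form in polynomial time by a sequence of elementary row operations, with all numbers of polynomial bit length.
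\end{thm}

Thus homology groups, their generators, and integer solutions of linear systems can be computed in polynomial time. Moreover, a basis of a lattice can be turned into any other basis, up to the signs of its elements, by polynomially many operations $e\leftarrow e\pm2^m e'$ with polynomially bounded $m$. To see this, reduce the transition matrix, write each swap as three additions and a sign change, and expand the multipliers in binary.

\section{Hardness of Approximation with Few Expansions}\label{sec:hard}

We first check that a certificate alone does not make \MinMM{} easier. The argument combines the amplification of~\cite{BR19} with the attachment of many cones, as used by Paolini~\cite{Pa18}.

\begin{prop}\label{prop:hard}
For every $\epsilon\in(0,1)$, it is NP-hard to distinguish the following two cases for a certified contractible complex $\widehat K$ of dimension at most $4$ with $N$ simplices:
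\begin{enumerate}[(a)]
\item $\widehat K$ is collapsible;
\item every gradient on every complex obtained from $\widehat K$ by adding at most $N^{1-\epsilon}$ simplices has more than $N^{1-\epsilon}$ critical simplices.
\end{enumerate}
\end{prop}
\begin{proof}
It is NP-hard to decide whether a $3$-complex $K$ is collapsible \cite[Theorem~1]{Tan16}. Since acyclicity is necessary and can be tested in polynomial time, we may assume that $K$ is acyclic. Let $n=\#K$, fix an integer $c$ with $(c+1)(1-\epsilon)<c$ and $c\geq2$, and let $\widehat K$ be the join of $K$ with $m=n^c$ points. It is certified and acyclic, hence contractible, and $N=n+m(n+1)$.

If $K$ is collapsible, then so is $\widehat K$, by Lemma~\ref{lem:cone}(i). Suppose that $K$ is not, and consider a gradient on $\widehat K$ with $s$ added simplices. For each of the $m$ points, the simplices of $\widehat K$ containing it form a copy of the poset $K\cup\{\emptyset\}$, which has no perfect acyclic matching. Hence one of them is critical, or paired with a simplex of $K$, or paired with an added simplex. So at least $m-n-s$ simplices are critical. Finally, $m-n>2N^{1-\epsilon}$ for large $n$.
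\end{proof}

\section{Sharp Gradients on Two-Layer Pairs}\label{sec:two}

\begin{defn}[Two-layer pair]
A pair $(X,A)$ is a \emph{two-layer pair of degree $k\geq2$} if $A$ is certified, $X\setminus A$ consists of simplices of dimensions $k$ and $k+1$, and $H_{k+1}(X,A)=0$. The simplices of $X\setminus A$ are called \emph{cells}. Those of dimension $k$ are \emph{variables}, and those of dimension $k+1$ are \emph{equations}.
\end{defn}

If $H_k(X,A)$ has rank $\beta$ and $t$ torsion generators, a sharp gradient has $\beta+t$ critical $k$-simplices and $t$ critical $(k+1)$-simplices. In this section, we solve two-layer pairs. We begin with the algebra, realize it in degree two, and then reduce all higher degrees to that case.

\subsection{Elimination with short equations}

A \emph{system} consists of variables and constants, together called \emph{letters}, and a list of \emph{equations}, which are integer linear forms in the letters. The \emph{norm} of a form is the sum of the absolute values of its coefficients. We allow two operations:
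\begin{itemize}
\item[(D)] add a new variable together with a \emph{definition}, that is, an equation in which it has coefficient $\pm1$; or perform the inverse of this step;
\item[(R)] add one equation to another, or subtract it.
\end{itemize}
A system is \emph{$(b,t)$-triangular} if it can be built from its constants and $b$ variables by a sequence of definitions, followed by $t$ further equations.

\begin{lem}\label{lem:algebra}
Consider a system whose equations have norm at most $4$. Suppose that, with the constants set to zero, the equations are linearly independent and present an abelian group $H$ of rank $\beta$ with $t$ torsion generators. Then the system can be made $(\beta+t,t)$-triangular in polynomial time by operations (D) and (R), with all norms at most $4$ throughout.
\end{lem}
\begin{proof}
\emph{Step 1: dense elimination.} Let $x_1,\dots,x_p$ be the variables. Compute a decomposition $H=\bigoplus_{i\leq t}\Z/\delta_i\oplus\Z^\beta$ with generators $y_1,\dots,y_{\beta+t}$, and forms $g_i,h_j$ such that $y_i=g_i(x)$ and $x_j=h_j(y)$ in $H$. With the constants set to zero, the given equations and the forms $y_i-g_i(x)$ are a basis of the kernel of $\Z^{p+\beta+t}\to H$. Another basis is
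\begin{equation}\label{eq:target}
x_j-h_j(y)\quad(j\leq p),\qquad \delta_iy_i\quad(i\leq t).
\end{equation}
By Theorem~\ref{thm:kb}, polynomially many operations $e\leftarrow e\pm2^me'$ lead from the first basis to the second, up to signs. With the constants carried along, they lead to~\eqref{eq:target} up to signs and constant terms. Let $B$ be a polynomial bound on the bit lengths of all coefficients involved, including those of the forms $2^me'$.

\emph{Step 2: polynomial norms.} For each $z$ among the $x_j$, the $y_i$ and the constants, put $z^{(0)}=z$ and introduce the \emph{doubling definitions} $z^{(i+1)}-2z^{(i)}$ for $0\le i<B$. The \emph{value} of a form is obtained by substituting $2^iz$ for $z^{(i)}$. Let $[e]$ be the form of value $e$ obtained by writing the absolute values of the coefficients in binary. The variable $y_i$ itself is introduced by the definition $y_i-[g_i(x)]$.

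Suppose that a nonzero form has value zero. Take a letter $z$ and the least $i$ such that $z^{(i)}$ occurs. Then $i<B$, and the coefficient of $z^{(i)}$ is even. Adding or subtracting a doubling definition therefore lowers the norm. Consequently, an equation can be replaced by any form of the same value, using at most as many operations (R) as the norm of the difference. We call this \emph{carrying}.

We now pass from $[e]$ to $[e\pm2^me']$ in the presence of $[e']$. Introduce variables $w_0,\dots,w_m$, where the definition of $w_i$ is the form $w_i$, and change $[e]$ to $[e]\pm w_m$. For $i=m,\dots,1$, change the equation $w_i$ to $w_i-2w_{i-1}$. Then change $w_0$ to $w_0-[e']$. For $i=1,\dots,m$, add twice the equation for $w_{i-1}$ to that for $w_i$ and carry, obtaining $w_i-[2^ie']$. Use the last of these to eliminate $w_m$ from $[e]\pm w_m$, carry, and remove the $w_i$ by (D).

We have simulated Step 1 by polynomially many operations with polynomial norms. The result is $(\beta+t,t)$-triangular: start from the $y_i$, define their doubles and those of the constants, define the $x_j$ by~\eqref{eq:target}, define their doubles, and add the remaining $t$ equations.

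\emph{Step 3: norm four.} Encode an equation $\ell_1+\dots+\ell_m$, where each $\ell_i$ is a signed letter, by private variables $s_1,\dots,s_{m-1}$ and the \emph{links}
\[
\ell_1-s_1,\qquad s_1+\ell_2-s_2,\qquad\dots,\qquad s_{m-1}+\ell_m .
\]
Two consecutive links can be \emph{merged}: add the first to the second, and remove the first by (D). The inverse \emph{splits} a link, and splitting encodes the initial equations. A merge and a split exchange two consecutive letters, and two merges remove two consecutive opposite letters. No norm exceeds $4$ in these steps. Hence we can reorder and simplify an encoding with quadratically many operations.

To add $\pm e'$ to $e$, treat the links of $e'$ one at a time. Split off from the encoding of $e$ a last link consisting of a private variable only, add the signed link of $e'$ to it, and split the result into single letters. At the end, the private variables of $e'$ cancel. A definition, written with the defined variable last, is encoded by a sequence of definitions. This simulates (D). In any encoding, all links except the last are definitions of private variables, so the final system is again $(\beta+t,t)$-triangular.
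\end{proof}

\subsection{Pairs of degree two}

\begin{lem}\label{lem:homotopy}
Let $S_0,S_1$ be obtained from $\partial\Delta^3$ by zero or more barycentric subdivisions, and let $f_i\colon S_i\to Z$ be homotopic simplicial maps. For every simplicial map $g\colon Z\to X$, there is a deformation $\Cone(gf_0)\leadsto\Cone(gf_1)$ of dimension at most $4$, witnessed by $\Cone(gf)$ for a map $f$ that depends only on $f_0$ and $f_1$.
\end{lem}
\begin{proof}
We use two kinds of layers, each of which collapses to both of its ends. If $S'$ is the stellar subdivision of $S$ at $\sigma$, with new vertex $v$, then $S\cup v*\operatorname{star}(\sigma)$ collapses to $S$ and to $S'$ by Lemma~\ref{lem:cone}. Sending $v$ to a vertex of $\sigma$ retracts this layer to $S$, and gives a simplicial approximation $S'\to S$ of the identity. The product layer $\Cyl(\mathrm{id}_S)$ collapses to both ends by Lemma~\ref{lem:cyl}(i) and (ii), and any two contiguous maps on its ends extend over it.

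Barycentric subdivision is a sequence of stellar subdivisions. On a sufficiently fine common barycentric subdivision, the maps induced by $f_0$ and $f_1$ are connected by a sequence of contiguous maps \cite[Section~3.5]{Sp}. Stack the corresponding layers, with a product layer at each end and at least one in the middle. This gives a $3$-complex $P$ collapsing to $S_0$ and to $S_1$, and a map $f\colon P\to Z$ extending both $f_i$. The ends are disjoint induced subcomplexes with no edges between them. Order their vertices last. Then $\Cone(gf)\searrow\Cone(gf_i)$ by Lemmas~\ref{lem:cone}(ii) and~\ref{lem:cyl}(i), and every simplex outside $\Cone(gf_0)$ contains a vertex of $P$ outside $S_0$.
\end{proof}

\begin{prop}\label{prop:degtwo}
A two-layer pair $(X,A)$ of degree $2$ has a solution of dimension at most $4$ that can be computed in polynomial time.
\end{prop}
\begin{proof}
Let $T$ be the core of $A$, and add $a*T$ to both $A$ and $X$, for a new vertex $a$. Every original triangle $x$ now lies in a sphere $\partial(a*x)$. Orient the original triangles and regard them as letters, those in $A$ being the constants. The boundaries of the tetrahedra of $X\setminus A$ form a system satisfying the hypotheses of Lemma~\ref{lem:algebra}, with $H=H_2(X,A)$.

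Fix an iterated barycentric subdivision $S$ of $\partial\Delta^3$ containing four disjoint triangles $D_1,\dots,D_4$ with no edges between them. For an equation $e=\pm x_1\pm\dots\pm x_j$ of norm $j\leq4$, let $f_e$ be the simplicial map on $S$ that sends $D_i$ onto $x_i$ with the indicated sign for $i\leq j$, and all other vertices to $a$. The \emph{realization} of a system consists of $A$, the sphere $\partial(a*x)$ of each variable $x$, and a mapping cone of $f_e$ for each equation $e$. A variable introduced by (D) is a triangle on three new vertices.

We first deform $X$ to the realization of its system. Let $\tau$ be a tetrahedron of $X\setminus A$. Apply Lemma~\ref{lem:cyl}(ii) to a copy of $(\tau,\partial\tau)$, then cone over the copy and remove its interior by Lemma~\ref{lem:cone}. This replaces $\tau$ by the mapping cone of the inclusion of $\partial\tau$. The inclusion and $f_{\partial\tau}$ represent the same homology class in the simply connected $2$-skeleton of $a*\tau$. By the Hurewicz theorem they are homotopic there, so Lemma~\ref{lem:homotopy} applies.

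Next, we realize the operations. By Lemma~\ref{lem:cyl}(iii), and since $a*\partial x$ collapses to $a$, operation (D) is an expansion or a collapse. For an operation $e\leftarrow e\pm e'$, let $Z$ be a wedge of copies of the spheres of the letters in $e$ and $e'$, with the mapping cone of $f_{e'}$ attached. It maps simplicially to the realization with the cone of $e$ omitted. The complex $Z$ is simply connected, and $H_2(Z)$ is the free abelian group on these letters modulo $e'$. Hence $f_e$ and $f_{e\pm e'}$ are homotopic in $Z$, and Lemma~\ref{lem:homotopy} applies again.

Since norms are bounded, only finitely many instances of Lemma~\ref{lem:homotopy} occur, up to isomorphism. They are independent of the input and can be stored in the algorithm. Thus every operation has constant cost, and Lemma~\ref{lem:algebra} takes us to the realization of a $(\beta+t,t)$-triangular system.

Build this realization from $A$ in the triangular order. Each of the $\beta+t$ initial variables contributes one critical triangle. Each definition is an expansion. Each of the last $t$ equations contributes one critical tetrahedron, by Lemmas~\ref{lem:cyl}(i) and~\ref{lem:cone}(i), because $S$ has a gradient with just one critical vertex and one critical triangle. The resulting gradient is sharp.
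\end{proof}

\subsection{A normal form}

The \emph{incidence graph} $\Lambda$ of a two-layer pair has the cells as vertices and joins each equation to the variables it contains. For a simplex $\zeta$, let $\Lambda(\zeta)$ be the subgraph induced by the cells containing $\zeta$. To lower the degree, we want to delete one vertex from each variable in a consistent way. The following structure specifies the vertices to be deleted.

\begin{defn}[Normal pair]
Let $(X,A)$ be a two-layer pair of degree $k$, and let $N$ be the complex generated by its cells. The pair is \emph{normal} if the following hold.
\begin{itemize}
\item[(N1)] $\Lambda(\zeta)$ is a tree for every $\zeta\in N$.
\item[(N2)] Some vertices of $N$ are colored with the colors $1,\dots,k-2$. Every variable has exactly one vertex of each color. Every equation $\tau$ either has exactly one vertex of each color, or has two vertices $y,y'$ of the same color, in which case its variables are exactly $\tau-y$ and $\tau-y'$.
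\end{itemize}
\end{defn}

\begin{lem}\label{lem:split}
Let $\tau$ be an equation of a two-layer pair of degree $k$. Let $\Pi$ be a tree on a subset of $\tau$ that includes every $p$ for which $\tau-p$ is a variable. There is a deformation to another two-layer pair, of cost $2^{O(k)}$ and dimension $k+2$, that replaces $\tau$ by the following cells, where $u$ is a new vertex:
\begin{itemize}
\item an equation $\tau_q=u*(\tau-q)$ for each vertex $q$ of $\Pi$;
\item a variable $u*(\tau-q-q')$ for each edge $qq'$ of $\Pi$.
\end{itemize}
\end{lem}
\begin{proof}
Add the cone over $\tau$ and remove the pair $(\tau,u*\tau)$. Regarding $\Pi$ as a complex, put
\[
A'=A\cup\{u*(\tau\setminus\rho)\mid \emptyset\neq\rho\subseteq\tau,\ \rho\notin\Pi\}.
\]
This is a subcomplex by the hypothesis on $\Pi$, and the new simplices outside it are those listed. It remains to show that $A'\searrow A$.

Root $\Pi$, and order $\tau$ so that the vertices of $\Pi$ come first, each after its parent. Among the faces with largest vertex $v$ other than the root, toggle the parent of $v$ if $v\in\Pi$, and the root otherwise. Omitting the pairs inside $\Pi$, we obtain a collapse of the full simplex on $\tau$ to $\Pi$. The map $\rho\mapsto u*(\tau\setminus\rho)$ reverses inclusions, so it turns this into a perfect acyclic matching on $A'\setminus A$.
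\end{proof}

We call this operation \emph{splitting $\tau$ along $\Pi$}.

\begin{lem}\label{lem:normal}
A two-layer pair $(X,A)$ of degree $k\geq3$ can be deformed to a normal pair of degree $k$ in time $2^{O(k)}(\#X)^{O(1)}$, by a deformation of dimension at most $k+2$.
\end{lem}
\begin{proof}
\emph{Step 1: chains.} Every equation has a variable, since $H_{k+1}(X,A)=0$. Split each equation $\tau$ along a path through the vertices $p$ for which $\tau-p$ is a variable. Now every equation has at most three variables. Let $\Lambda_0$ be the incidence graph at this point.

Split each equation once more, along a star whose leaves are its vertices $p$ of this kind and whose center $s$ is any other vertex. We call $\tau_s$ \emph{central}. The variables of $\Lambda_0$ and the central equations are the \emph{nodes}. The new incidence graph is a subdivision of the simple graph $\Lambda_0$. Each edge has become a \emph{chain}
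\[
\sigma_0\subset\tau_1\supset\sigma_1\subset\dots\subset\tau_l\supset\sigma_l,
\]
where $\sigma_0$ is a node, $\sigma_l$ lies in a central equation, and each $\tau_i$ has exactly two variables. At present $l=1$. Passing from $\sigma_{i-1}$ to $\sigma_i$ replaces one vertex by another. Composing these replacements gives a bijection $\theta\colon\sigma_0\to\sigma_l$.

\emph{Step 2: adjusting $\theta$.} Suppose that $\tau_1$ replaces $p$ by $w$, and let $r,r'$ be distinct vertices of $\sigma_0-p$. Splitting $\tau_1$ along the path $w,r,p$ turns this replacement into the sequence
\[
r\to u,\qquad p\to w,\qquad u\to r .
\]
This keeps $\theta$ and makes $r$ the first vertex to be replaced. Splitting instead along $w,r,r',p$ gives
\[
r\to u,\qquad r'\to w,\qquad p\to r,\qquad u\to r',
\]
which precomposes $\theta$ with the $3$-cycle $(p\;r\;r')$. Hence $O(k)$ splittings precompose $\theta$ with any prescribed even permutation.

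In each node variable, assign the $k-2$ colors to distinct vertices. In each central equation, assign them to distinct vertices lying in all its variables; there are at least $k-1$ such vertices. For each chain, both $\sigma_0$ and $\sigma_l$ now have three uncolored vertices, so some color-preserving bijection $\sigma_0\to\sigma_l$ differs from $\theta$ by an even permutation. Make $\theta$ equal to it.

Then use the first splitting to let each vertex of $\sigma_0$ in turn be replaced first. Splittings never remove variables, so afterwards no vertex lies in all variables of the chain. Transport the colors along the chain. Each cell now has its own partial coloring as in (N2), and incident cells agree on common vertices.

\emph{Step 3: unfolding.} Define a complex $N$ whose vertices are the pairs $(y,C)$, where $y$ is a vertex of a cell and $C$ is a component of $\Lambda(y)$. The \emph{lift} of a cell $\rho$ consists of the pairs $(y,C)$ with $y\in\rho$ and $\rho\in C$, and $N$ is generated by the lifts. The colorings of the cells induce a single partial coloring of $N$.

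Let $f\colon N\to X$ be the projection to the current complex. If $\sigma$ is a variable of $\tau$, then the facet of the lift of $\tau$ lying over $\sigma$ is the lift of $\sigma$. Thus the simplices of $N$ that are not lifts form a subcomplex $E$ with $f(E)\subseteq A$. Lemma~\ref{lem:cyl} deforms our pair to $(\Cyl(f|_E)\cup N,\Cyl(f|_E))$, where $f|_E$ has target $A$. This pair has the same incidence graph and satisfies (N2).

For a vertex $v$ of $N$, the graph $\Lambda(v)$ is connected and contains no entire chain. Given $\zeta\in N$, choose a cell containing it. If that cell is isolated in $\Lambda$, then (N1) is clear. Otherwise it lies on a subdivided edge of $\Lambda_0$, and all $\Lambda(v)$ with $v\in\zeta$ lie in the union of the open stars of the two ends of this edge. This union is a tree, since $\Lambda_0$ is simple. Hence $\Lambda(\zeta)=\bigcap_{v\in\zeta}\Lambda(v)$ is a tree.
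\end{proof}

\subsection{Desuspension}

\begin{lem}\label{lem:desusp}
Let $(X,A)$ be a normal pair of degree $k\geq3$ whose cells generate $N$. In polynomial time, one can compute
\begin{enumerate}[(i)]
\item a normal pair $(G,G_0)$ of degree $k-1$ with $G\setminus G_0\subseteq N$ and $\#G\leq3\#N+1$, together with a collapse of $G_0$ to a point;
\item a deformation $(X,A)\leadsto(A^+\cup u*G,A^+)$ of cost $O(\#X)$ and dimension at most $k+2$, where $G\subseteq A^+$ and $u\notin A^+$.
\end{enumerate}
\end{lem}
\begin{proof}
Call the vertices of color $k-2$ \emph{red}. They induce a graph $\Gamma\subseteq N$. For a simplex $\rho$, let $\rho^-$ be its set of non-red vertices. Let $R=X\setminus A$ and $R^-=\{\rho^-\mid\rho\in R\}$. Call an equation with two red vertices a \emph{red step}. For $\zeta\in N$ without red vertices, let $\Gamma_\zeta=\{\gamma\in\Gamma\mid\zeta\cup\gamma\in N\}$.

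\emph{Claim 1: $\Gamma_\zeta$ is a tree.} By (N2), every red step in the tree $\Lambda(\zeta)$ has degree two there. Delete the red steps. All cells in one remaining component have the same red vertex $y$. Different components have different red vertices, because $\Lambda(y*\zeta)$ is connected and the red steps in it are leaves. So $\Gamma_\zeta$ arises from $\Lambda(\zeta)$ by contracting the components and reading the red steps as edges.

\emph{Claim 2: $R\cup R^-=\{\rho\in N\mid\rho^-\in R^-\}$, and this set is closed under taking cofaces in $N$.} Let $\zeta=\rho^-\in R^-$ and $\rho\neq\zeta$. If $\rho$ has $k+2$ vertices, it is an equation. Otherwise $\zeta$ has $k$ vertices and $\rho=y*\zeta$. If $\Gamma_\zeta$ is a single vertex, then $\rho$ is the cell from which $\zeta$ arose. If not, $y$ lies on an edge of $\Gamma_\zeta$ by Claim 1, and $\rho$ is a variable of the corresponding red step. This proves the equality. Next, a simplex of $N$ without red vertices that properly contains a member of $R^-$ has $k+1$ vertices. It lies in an equation $\tau$ and therefore equals $\tau^-$. This proves the closure property.

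Let $T$ be the core of $A$, so that $\Gamma\subseteq T$. With a new vertex $a$, regarded as red, put
\[
A^+=A\cup a*T,\qquad N^+=N\cup a*\Gamma,\qquad G=N^+\setminus R,\qquad G_0=G\setminus R^- .
\]
Consider the order-preserving map $\rho\mapsto\rho^-$ on $N^+$. Its fiber over the empty set is the cone $a*\Gamma$. Every other fiber is a copy of $\Gamma_\zeta\cup\{\emptyset\}$, and has a perfect acyclic matching by Claim 1. By Claim 2, $G_0$ is a subcomplex and a union of fibers. Hence both $N^+$ and $G_0$ collapse to $a*\Gamma$, and then to a point.

Add $a*T$ and then $u*N^+$ to $X$. Both steps are expansions by Lemma~\ref{lem:cone}(i). By Lemma~\ref{lem:cone}(iii) with $I=R$, the result collapses to $A^+\cup u*G$. This proves (ii), and shows that
\begin{equation}\label{eq:shift}
H_j(X,A)\cong H_j(u*G,G)\cong H_{j-1}(G,G_0)\quad\text{for all }j .
\end{equation}
In particular, $(G,G_0)$ is a two-layer pair of degree $k-1$ with cells $R^-$.

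It remains to check normality. Under $R\to R^-$, the preimage of a variable $\zeta$ is a connected subgraph of $\Lambda$, namely the subdivision of $\Gamma_\zeta$. The preimage of an equation $\zeta'$ is a single equation $y*\zeta'$, since $\Gamma_{\zeta'}$ has no edges. By Claim 2, $\zeta$ is a variable of $\zeta'$ if and only if $y*\zeta$ is a variable of $y*\zeta'$. Thus (N2) holds for the remaining colors. Moreover, for each face $\eta$ of a new cell, the new graph of cells containing $\eta$ arises from the tree $\Lambda(\eta)$ by contracting subtrees. This gives (N1).
\end{proof}

\begin{prop}\label{prop:two}
A two-layer pair $(X,A)$ of degree $k\geq2$ has a solution of dimension at most $k+2$ that can be computed in time $2^{O(k)}(\#X)^{O(1)}$.
\end{prop}
\begin{proof}
The case $k=2$ is Proposition~\ref{prop:degtwo}. For $k\geq3$, apply Lemma~\ref{lem:normal} once, and proceed by induction on the degree of the normal pair.

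Apply Lemma~\ref{lem:desusp}. A solution of $(G,G_0)$ gives a complex $Y\searrow G$ and a sharp gradient on $Y\setminus G_0$. Adding the collapse of $G_0$, we get a gradient on $Y$ with one more critical simplex, a vertex. Every simplex of $Y\setminus G$ contains a new vertex, so $A^+\cup u*Y\searrow A^+\cup u*G$ by Lemma~\ref{lem:cone}(iii). The simplices of $A^+\cup u*Y$ outside $A^+$ are those of $Y\setminus G$ and those containing $u$. Match the former by $Y\searrow G$ and the latter by Lemma~\ref{lem:cone}(i). By~\eqref{eq:shift}, this gradient is sharp.

Let $N$ be the complex produced by Lemma~\ref{lem:normal}. The cells of all later pairs lie in $N$, so each of these pairs has at most $3\#N+1$ simplices. Each of the $k-2$ steps back up doubles the cost, adds a term linear in the size of the pair, and raises the dimension by one. The bounds follow.
\end{proof}

\section{Sharp Gradients in Polynomial Time}\label{sec:main}

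\subsection{Representing chains by simplices}

To separate the degrees, we need a change of basis in the chain complex. The next lemma represents each new basis element by a single simplex, even if its coefficients are exponentially large.

\begin{lem}\label{lem:chains}
Let $K$ be a connected $d$-complex, and let $c_1,\dots,c_s$ be nonzero chains of $K$ of degrees at least $2$, with coefficients in binary. In polynomial time, one can compute an expansion $K_1\searrow K$ of dimension at most $d+1$, with flow $\Phi$, and oriented simplices $w_i$ with $\Phi(w_i)=c_i$. Every simplex of $K_1\setminus K$ contains a new vertex.
\end{lem}
\begin{proof}
Let $\sigma,\sigma'$ be oriented $k$-simplices of the current complex $X$, possibly equal, with $k\geq2$. We construct an expansion of $X$ containing a simplex with flow $\sigma+\sigma'$.

Choose a shortest path $p_0,\dots,p_l$ from a vertex of $\sigma$ to a vertex of $\sigma'$. Form a sequence $y_0,\dots,y_m$ by listing $\sigma-p_0$, then each $p_j$ repeated $k+1$ times, then $\sigma'-p_l$. Let $P$ be the complex on $0,\dots,m$ generated by the windows $W_i=\{i,\dots,i+k\}$, $0\le i\le m-k$. The map $f(i)=y_i$ is simplicial. It sends the first window onto $\sigma$ and the last onto $\sigma'$, and it is not injective on any other window.

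On the simplices of $P$ with least vertex $i<m$, toggle $\min(i+k,m)$. This collapses $P$ to the vertex $m$, and hence $\Cone(f)\searrow\Cyl(f)\searrow X$. Let $\Psi$ be the flow, let $u$ be the apex, and put $\rho_i=\{i,\dots,i+k-1\}$. The simplex $u*W_i$ is upper, and so are all its facets other than $W_i$, $u*\rho_i$ and $u*\rho_{i+1}$. Therefore
\[
\Psi(u*\rho_i)=\pm f_*(W_i)\pm\Psi(u*\rho_{i+1}).
\]
The last simplex $u*\rho_{m-k+1}$ is upper as well, so $\Psi(u*\rho_0)=\pm\sigma\pm\sigma'$. Exchanging $y_0$ and $y_1$ changes only the first sign, and reorienting $u*\rho_0$ changes both. Thus we can arrange the flow to be $\sigma+\sigma'$.

Since flows compose, repeated doubling and addition produce all $c_i$ in polynomially many such steps. A step adds $2^{O(k)}(l+1)$ simplices and increases the diameter of the $1$-skeleton by at most a constant. So $l$ stays polynomially bounded, and so does the total size.
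\end{proof}

\subsection{Optimality results}

\begin{thm}\label{thm:main}
Let $L\subseteq K$ be certified complexes. In time $(\#K)^{O(1)}$, one can compute a collapse $K'\searrow K$ and a sharp gradient on $K'\setminus L$, where $\dim K'\leq\max(\dim K,3)+2$ and every simplex of $K'\setminus K$ contains a new vertex. In particular, an expansion of any certified complex with a sharp gradient can be computed in polynomial time.
\end{thm}
\begin{proof}
The last statement follows by taking $L$ to be a vertex and declaring it critical.

We first arrange that $K^{(1)}\subseteq L$. Let $T$ be the core of $K$ and $\Theta$ a spanning tree of $L$. With a new vertex $a$, replace $K$ by $K\cup a*T$, and $L$ by
\[
L\cup a*\Theta\cup\{\rho,\,a*\rho\mid\rho\in K^{(1)}\setminus L\}.
\]
Both are expansions by Lemma~\ref{lem:cone}, and the second contains the $1$-skeleton of the first. Keep the names $K,L$, and let $d=\max(\dim K,3)$.

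Write $C_k\supseteq Z_k\supseteq B_k$ for the chains, cycles and boundaries of $(K,L)$, so that $C_0=C_1=0$. For $3\leq k\leq d$, compute chains $c^k_i\in C_k$ whose boundaries form a basis of $B_{k-1}$. Then
\begin{equation}\label{eq:splitting}
C_k=Z_k\oplus\textstyle\bigoplus_i\Z c^k_i .
\end{equation}
Lemma~\ref{lem:chains} gives $K_1\searrow K$, with flow $\Phi$, and simplices $w^k_i$ with $\Phi(w^k_i)=c^k_i$.

Let $F_k$ be the union of $L\cup K^{(k)}$ with all pairs of this collapse whose lower simplex has dimension at most $k$. It is a subcomplex containing $K_1^{(k)}$, it collapses to $L\cup K^{(k)}$, and $F_d=K_1$. The $k$-simplices of $F_{k-1}$ are upper or lie in $L$, so $w^k_i\notin F_{k-1}$. For $2\leq k\leq d+1$, let $G_k$ consist of $F_{k-1}$ and all $w^k_i$. This gives a filtration
\[
L\subseteq F_1=G_2\subseteq G_3\subseteq\dots\subseteq G_{d+1}=K_1 .
\]
Each $G_k$ is certified, since $F_1\searrow L$ and $F_1$ contains the $1$-skeleton. The simplices of $G_{k+1}\setminus G_k$ have dimensions $k$ and $k+1$.

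The homology of $(F_k,F_{k-1})$ is concentrated in degree $k$, where $\Phi$ identifies it with $C_k$. The chain complex of $(G_{k+1},G_k)$ arises from that of $(F_k,F_{k-1})$ by dividing out the $w^k_i$ and adding the generators $w^{k+1}_j$. Hence $H_{k+1}(G_{k+1},G_k)$ and $H_k(G_{k+1},G_k)$ are the kernel and the cokernel of
\[
\textstyle\bigoplus_i\Z w^k_i\oplus\bigoplus_j\Z w^{k+1}_j\longrightarrow C_k,\qquad w^k_i\mapsto c^k_i,\quad w^{k+1}_j\mapsto\partial c^{k+1}_j .
\]
By~\eqref{eq:splitting}, the kernel is zero and the cokernel is $Z_k/B_k$. So $(G_{k+1},G_k)$ is a two-layer pair of degree $k$ with homology $H_k(K,L)$.

Apply Proposition~\ref{prop:two} to each of these pairs separately, with disjoint sets of new vertices. We obtain collapses $Y_k\searrow G_{k+1}$ and sharp gradients on $Y_k\setminus G_k$. The union $K'=Y_2\cup\dots\cup Y_d$ collapses to $K_1$, and hence to $K$. The sets $Y_k\setminus G_k$ are the successive differences in the filtration $G_2\subseteq Y_2\subseteq Y_2\cup Y_3\subseteq\cdots$. Therefore their gradients, together with $G_2\searrow L$, form a gradient on $K'\setminus L$. It has $\beta_k+t_k$ critical $k$-simplices from $Y_k$ and $t_{k-1}$ from $Y_{k-1}$, so it is sharp. The running time is $2^{O(d)}(\#K)^{O(1)}$, which is $(\#K)^{O(1)}$.
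\end{proof}

\begin{rmk}
The certificate is necessary if $K'$ is to collapse to $K$. A sharp gradient on a simply connected complex is itself a certificate. A computable bound on the size of such an expansion, valid for all simply connected $K$, would therefore decide simple connectivity, which is impossible by the Adian--Rabin theorem. Theorem~\ref{thm:main} shows that this is the only source of large expansions: the smallest expansion with a sharp gradient has size polynomial in the smallest expansion with a certificate.
\end{rmk}

If we only ask for a homotopy equivalence, no certificate is needed.

\begin{thm}\label{thm:plus}
Let $K$ be connected with $H_1(K)=0$. In time $(\#K)^{O(1)}$, one can compute a simply connected complex $K'\supseteq K$ with $H_*(K',K)=0$, and a sharp gradient on $K'$. If $K$ is simply connected, then $K$ is a deformation retract of $K'$.
\end{thm}
\begin{proof}
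Let $T_0=a*K^{(1)}$ and $K_0=K\cup T_0$. Then $K_0$ is certified, with core $T_0$, and $H_*(K_0,K)$ is free and concentrated in degree $2$. Since $H_1(K)=0$, we can compute $2$-cycles $z_i$ of $K_0$ that map to a basis of $H_2(K_0,K)$. By Lemma~\ref{lem:chains}, there is an expansion $K_1\searrow K_0$ with triangles $w_i$ of flow $z_i$. Let $T$ be the core of the extended certificate, and add the cone $b*T$. This is a further expansion, and it contains the spheres $\partial(b*w_i)$.

Consider the isomorphisms
\[
H_2(K_1\cup b*T)\cong H_2(K_1,T)\cong H_2(K_0,T_0),
\]
the second induced by the flow. They send $z_i$ and the suitably oriented sphere $\partial(b*w_i)$ to the same class. So these two cycles are homologous, and adding the tetrahedra $b*w_i$ gives a complex $K_2$ with $H_*(K_2,K)=0$. The $1$-skeleton has not changed in this last step, so $K_2$ is certified. Apply Theorem~\ref{thm:main} to $K_2$. If $K$ is simply connected, the inclusion $K\subseteq K'$ is a homotopy equivalence by the homology version of Whitehead's theorem, and $K$ is a deformation retract.
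\end{proof}

\begin{cor}\label{cor:whitehead}
Given a simplicial map $f\colon L\to K$ between certified complexes that induces an isomorphism in homology, one can compute in polynomial time a complex collapsing to both $K$ and $L$. In particular, every certified acyclic complex has a collapsible expansion of polynomial size.
\end{cor}
\begin{proof}
The complex $\Cyl(f)$ collapses to $K$ and is therefore certified. Apply Theorem~\ref{thm:main} to $(\Cyl(f),L)$. This pair has no homology, so a sharp gradient is a collapse to $L$.
\end{proof}

\begin{cor}\label{cor:filt}
Let $K_1\subseteq\dots\subseteq K_m$ be certified complexes, and put $K_0=K_0'=\emptyset$. In polynomial time, one can compute expansions $K_i'\searrow K_i$ with $K_1'\subseteq\dots\subseteq K'_m$, and a sharp gradient on each $K'_i\setminus K'_{i-1}$. This applies to the double suspension of any filtration by nonempty complexes.
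\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} to $K_1$ and to each later pair $(K_i,K_{i-1})$, with disjoint sets of new vertices. Let $K_i'$ be the union of the first $i$ resulting complexes. For the last statement, one suspension makes a nonempty complex connected, and a second makes it certified.
\end{proof}

If the groups $H_*(K_i,K_{i-1})$ are torsion-free, then step $i$ has exactly one critical simplex for each endpoint at $i$ in the persistence barcode, over any field.

\section{Conclusion \& Discussion}

For simply connected complexes, the hardness of Morse matching is a property of the triangulation. Proposition~\ref{prop:hard} and Theorem~\ref{thm:main} show both regimes on the same inputs: with $n^{1-\epsilon}$ added simplices the optimum cannot be approximated, and with $n^{O(1)}$ added simplices it can be attained. The output also encodes a minimal CW structure in polynomial space, with the attaching maps given implicitly by gradient paths.

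Our algorithm computes homology as a subroutine, so it does not speed up homology computation, and we have not optimized its exponent. It would be interesting to know how many expansions are really needed, and in particular whether a nearly linear number suffices.

The results do not give minimal models for complexes with nontrivial fundamental group. Lemma~\ref{lem:desusp} contracts the graph traced by the red vertices, and this uses simple connectivity in an essential way. We leave it open whether optimal gradients up to expansion can be computed in polynomial time when the fundamental group is finite.

\begin{thebibliography}{99}\small
\bibitem{BR19} U.~Bauer and A.~Rathod. Hardness of approximation for Morse matching. \emph{Proc.\ SODA 2019}, 2663--2674. arXiv:1801.08380.
\bibitem{BR21} U.~Bauer and A.~Rathod. Parameterized inapproximability of Morse matching. arXiv:2109.04529.
\bibitem{BRS19} U.~Bauer, A.~Rathod and J.~Spreer. Parametrized complexity of expansion height. \emph{Proc.\ ESA 2019}, 13:1--13:15.
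\bibitem{BLLL} B.~Benedetti, C.~Lai, D.~Lofano and F.~H.~Lutz. Random simple-homotopy theory. arXiv:2107.09862.
\bibitem{CKMVW} M.~\v Cadek, M.~Kr\v c\'al, J.~Matou\v sek, L.~Vok\v r\'inek and U.~Wagner. Polynomial-time computation of homotopy groups and Postnikov systems in fixed dimension. \emph{SIAM J.\ Comput.} 43 (2014).
\bibitem{CKMVW2} M.~\v Cadek, M.~Kr\v c\'al, J.~Matou\v sek, L.~Vok\v r\'inek and U.~Wagner. Extendability of continuous maps is undecidable. \emph{Discrete Comput.\ Geom.} 51 (2014).
\bibitem{FFWZ} M.~Filakovsk\'y, P.~Franek, U.~Wagner and S.~Zhechev. Computing simplicial representatives of homotopy group elements. arXiv:1706.00380.
\bibitem{Fo98} R.~Forman. Morse theory for cell complexes. \emph{Adv.\ Math.} 134 (1998).
\bibitem{FMS26} B.~Furmanek, J.~Mazur and M.~Soriano-Trigueros. How far is a complex from admitting a perfect discrete Morse function? arXiv:2612.07313.
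\bibitem{Hat} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.
\bibitem{JP06} M.~Joswig and M.~E.~Pfetsch. Computing optimal Morse matchings. \emph{SIAM J.\ Discrete Math.} 20 (2006).
\bibitem{KB79} R.~Kannan and A.~Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. \emph{SIAM J.\ Comput.} 8 (1979).
\bibitem{Ko08} D.~Kozlov. \emph{Combinatorial Algebraic Topology}. Springer, 2008.
\bibitem{Ma13} J.~Matou\v sek. Computing higher homotopy groups is W[1]-hard. arXiv:1304.7705.
\bibitem{Pa18} G.~Paolini. Collapsibility to a subcomplex of a given dimension is NP-complete. arXiv:1703.06983.
\bibitem{Pi58} E.~Pitcher. Inequalities of critical point theory. \emph{Bull.\ Amer.\ Math.\ Soc.} 64 (1958).
\bibitem{Sch} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{Sm62} S.~Smale. On the structure of manifolds. \emph{Amer.\ J.\ Math.} 84 (1962).
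\bibitem{Sp} E.~H.~Spanier. \emph{Algebraic Topology}. McGraw-Hill, 1966.
\bibitem{Tan16} M.~Tancer. Recognition of collapsible complexes is NP-complete. \emph{Discrete Comput.\ Geom.} 55 (2016). arXiv:1211.6254.
\bibitem{Wh50} J.~H.~C.~Whitehead. Simple homotopy types. \emph{Amer.\ J.\ Math.} 72 (1950).
\end{thebibliography}

\end{document}
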